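# Large deviation principles for dynamical systems with a fractional Brownian noise of Hurst parameter $H\le 1/4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish large deviation principles for differential equations with a multiplicative fractional Brownian noise of Hurst parameter $H\le\frac14$, the range in which rough path theory gives no canonical solution. The noise has intensity $\varepsilon$ and is smoothed at a time scale $\delta$. We prove a sample path large deviation principle in every regime in which the increments and the Lévy area of the noise tend to zero. For noncommuting coefficients and $H<\frac14$, the Freidlin–Wentzell rate function is correct exactly when $\delta\gg\varepsilon^{1/(1-4H)}$. At this threshold a second control appears, acting along the Lie brackets of the coefficients, and beyond it the speed changes. When the area diverges, in particular for fixed $\varepsilon$, we obtain a Donsker–Varadhan principle on compact state spaces.

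## 1. Introduction

This paper concerns the large deviations of the equation
$$dX_t=b(X_t)\,dt+\sqrt\varepsilon\sum_{i=1}^d\sigma_i(X_t)\,dB^i_t,\qquad X_0=x_0\in\mathbb R^m,\tag{1.1}$$
when $B$ is a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\le\frac14$.

For $H=\frac12$ the small noise large deviation principle (LDP) is due to Freidlin and Wentzell [FW]. For $H>\frac12$, Budhiraja and Song [BS] derive it from a variational representation. The speed is $1/\varepsilon$ and the rate function is
$$I_1(\varphi)=\inf\Big\{\tfrac12\|h\|^2_{\mathcal H_H}:\ d\varphi=b(\varphi)dt+\sum_i\sigma_i(\varphi)dh^i,\ \varphi_0=x_0\Big\},\tag{1.2}$$
where $\mathcal H_H$ is the Cameron–Martin space. The variational method has since been applied to distribution dependent and slow–fast equations [FYY, GG]. The rough path method of Ledoux, Qian and Zhang [LQZ] gives (1.2) for $H>\frac14$, as shown by Millet and Sanz-Solé [MS] and by Friz and Victoir [FV2].

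For $H\le\frac14$, formula (1.2) still makes sense, but equation (1.1) in general does not. The Lévy areas of smooth approximations of $B$ diverge [CQ], and the rough paths that can be built over $B$ (see [NT]) are not limits of these approximations. What remains well defined, and what one simulates, is the ordinary differential equation
$$\dot X_t=b(X_t)+\sqrt\varepsilon\sum_{i}\sigma_i(X_t)\dot B^{\delta,i}_t,\qquad X_0=x_0,\tag{1.3}$$
where $B^\delta$ is $B$ mollified or interpolated at scale $\delta$. Joint limits in $(\varepsilon,\delta)$ are the usual framework for the large deviations of singular stochastic PDE [HW, CD]. For (1.3), the closest earlier results concern convergence in law. Unterberger [U] showed that the rescaled area converges to a Brownian motion. Hairer [H] proved that, if $\varepsilon$ is tuned to keep the area of order one, then $X$ converges to a diffusion driven by the brackets $[\sigma_i,\sigma_j]$. To our knowledge, no LDP has been proved for general noncommuting coefficients when $H\le\frac14$.

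Let $\Theta=\Theta(\delta)$ be the variance of the Lévy area of $B^\delta$ on $[0,1]$. It has order $\delta^{4H-1}$ if $H<\frac14$ and order $\log(1/\delta)$ if $H=\frac14$. The behavior of (1.3) is as follows. The fourth line is Hairer's theorem, and the others are proved here.

| Regime | Speed | Behavior |
|---|---|---|
| $\varepsilon\Theta\to0$ | $1/\varepsilon$ | LDP with rate function (1.2) |
| $\varepsilon\Theta\to c\in(0,\infty)$ | $1/\varepsilon$ | LDP with an additional control along the brackets |
| $\varepsilon\Theta\to\infty,\ \varepsilon^2\Theta\to0$ | $1/(\varepsilon^2\Theta)$ | LDP with the bracket control only |
| $\varepsilon^2\Theta\to c\in(0,\infty)$ | none | diffusion limit |
| $\varepsilon^2\Theta\to\infty$ | $\varepsilon^2\Theta$ | Donsker–Varadhan principle |

In the last line the state space is compact, and the lower bound uses a Hörmander condition.

The known methods do not give these results. The criterion of [BS] produces rate functions with a Cameron–Martin control only. The rough path proofs use convergence of the iterated integrals, which fails here. They also use hypercontractivity, which loses too much on moments whose order is the speed.

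We write $B$ as a superposition of rectangular pulses with independent Gaussian heights. A pulse that covers no endpoint contributes nothing to the expected signature, so second moments can be bounded by counting. Latała's inequality then gives all moments with the required dependence on their order. Since a pulse affects increments only near its two ends, Finner's inequality lets us treat disjoint time intervals almost as if they were independent. This gives both the exponential tightness in the first three regimes and the decoupling in the last one.

Section 2 fixes the setting and lists the tools that we quote. The results are stated in Section 3 and proved in Section 4.

## 2. Notation and Preliminaries

Fix $H\in(0,\frac14]$ and $d\ge2$. Limits are taken along a sequence of pairs $(\varepsilon,\delta)\in(0,1]^2$ with $\delta\to0$. Constants $C$ do not depend on $\varepsilon$, $\delta$, the time interval or the order $p$ of a moment. Set
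$$\theta=\theta(\delta)=\delta^{4H-1}\ \text{ if }H<\tfrac14,\qquad \theta(\delta)=\log(e/\delta)\ \text{ if }H=\tfrac14 .$$
For $J=[s,t]$ we write $f_J=f_t-f_s$, and $\|f\|_{q;J}$ for the $q$-variation of $f$ on $J$. The closed $\delta$-neighborhood of $J$ is $J^\delta$. The partition of $[0,1]$ into intervals of length $2^{-n}$ is $\mathcal D_n$. Rate functions have compact level sets, and an LDP with speed $a$ refers to the normalization $a^{-1}\log\mathbb P$.

### 2.1 Fractional Brownian motion and its smoothings

A *pulse* is a pair $z=(y,a)\in\mathbb R\times(0,\infty)$. Its endpoints are $y$ and $y+a$, and we put $\chi_z=\mathbf 1_{[y,y+a)}$. Let $W$ be an $\mathbb R^d$-valued white noise on the set of pulses with intensity
$$\mu(dz)=H(1-2H)\,a^{2H-2}\,dy\,da .$$
Since $\int|\chi_z(t)-\chi_z(s)|^2\mu(dz)=|t-s|^{2H}$, the process
$$B_t=\int(\chi_z(t)-\chi_z(0))\,W(dz),\qquad t\in\mathbb R,$$
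is a fBm. This representation is known from [T, CM]. A pulse is *active* for $J$ if one of its endpoints lies in $J^\delta$. The increments of $B$ within $J^\delta$ depend only on the restriction of $W$ to these pulses.

Let $E=L^2(\mu;\mathbb R^d)$ and $(\mathcal Kg)_t=\int(\chi_z(t)-\chi_z(0))g(z)\mu(dz)$. The space $\mathcal H_H$ consists of the restrictions $h$ of the functions $\mathcal Kg$ to $[0,1]$, and $\|h\|_{\mathcal H_H}$ is the least possible value of $\|g\|_E$. Fix $q\in(1/(H+\frac12),2)$. The embedding theorem of [FV1], together with scaling, gives
$$\|\mathcal Kg\|_{q;J}\le C|J|^H\|g\|_E .\tag{2.1}$$
Equations driven by $h\in\mathcal H_H$ are therefore well posed in Young's sense.

**Assumption 2.1.** The smoothing is $f^\delta_t=\int f(\delta x)\,\rho_{t/\delta}(dx)$, where:

1. $\rho_s$ is a probability measure on $[s-1,s+1]$, and $\rho_{s+1}$ is its translate by $1$;
2. $\rho_t-\rho_s=\int_s^t\dot\rho_v\,dv$, where the $\dot\rho_v$ are signed measures on $[v-1,v+1]$ with mass zero and uniformly bounded total variation.

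Examples are convolution with a $C^1$ probability density supported in $[-1,1]$ and piecewise linear interpolation on $\delta\mathbb Z$. The assumption is in force throughout. It implies
$$|f^\delta_t-f_t|+\delta|\dot f^\delta_t|\le C\operatorname{osc}(f;[t-\delta,t+\delta]),\qquad \|f^\delta\|_{q;J}\le C\|f\|_{q;J^\delta}.\tag{2.2}$$
For the second bound, sum the inequality $|f^\delta_K|^q\le C(1\wedge|K|/\delta)\operatorname{osc}(f;K^\delta)^q$ over the intervals $K$ of a partition, grouping those shorter than $\delta$ by cells of length $\delta$.

### 2.2 Rough paths

We follow [FV3]. Let $G$ be the free nilpotent group of step $4$ over $\mathbb R^d$, viewed inside the truncated tensor algebra. Its Carnot–Carathéodory norm $|\mathbf x|$ is subadditive and comparable to $\max_{k\le4}|\mathbf x^{(k)}|^{1/k}$. The norm of the signature of a path is at most the length of the path. For a $G$-valued path put $\mathbf x_{[s,t]}=\mathbf x_s^{-1}\otimes\mathbf x_t$.

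Fix $4<\alpha'<\alpha<5$. Let $\Omega_\alpha$ be the Polish space of geometric rough paths on $[0,1]$ with the $\alpha$-variation topology. An equicontinuous set of paths starting at the identity that is bounded in $\alpha'$-variation is relatively compact in $\Omega_\alpha$.

The vector fields $b,\sigma_1,\dots,\sigma_d$ are assumed smooth and bounded, with bounded derivatives. By Lyons' theorem, the solution of $\dot x=cb(x)+\sum_i\sigma_i(x)\dot y^i$ extends to a continuous function of $(x_0,c,\mathbf y)\in\mathbb R^m\times\mathbb R\times\Omega_\alpha$, with values in $C([0,1]:\mathbb R^m)$.

### 2.3 Two inequalities

Let $W_k(f)$ be the multiple Wiener integral of a symmetric $f\in E^{\otimes k}$. For a partition $\mathcal P$ of $\{1,\dots,k\}$, let $\|f\|_{\mathcal P}$ be the supremum of $\langle f,\bigotimes_{S\in\mathcal P}g_S\rangle$ over unit vectors $g_S\in E^{\otimes S}$. It is at most the Hilbert–Schmidt norm of $f$. Latała's inequality [L] (see also [AW]) states that
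$$\|W_k(f)\|_{L^p}\le C_k\sum_{\mathcal P}p^{|\mathcal P|/2}\|f\|_{\mathcal P},\qquad p\ge2,\tag{2.3}$$
where $|\mathcal P|$ is the number of blocks.

Finner's inequality [F] applies to nonnegative functions $F_j$ of independent variables, each variable entering at most $\kappa$ of the functions. It states that $\mathbb E\prod F_j\le\prod\|F_j\|_{L^\kappa}$. Suppose that intervals $J_1,\dots,J_N$ have disjoint interiors and lengths at least $\delta$. A pulse is active for at most $8$ of them. Hence, if $\zeta_j$ depends only on the pulses active for $J_j$,
$$\mathbb E\exp\Big(\frac18\sum_j\zeta_j\Big)\le\prod_j\big(\mathbb Ee^{\zeta_j}\big)^{1/8}.\tag{2.4}$$

## 3. Results

Let $Y=\sqrt\varepsilon B^\delta$ and let $\mathbf Y$ be its signature of step $4$. The Lévy areas are $A^{ij}_J=\frac12(\mathbf Y^{ij}_J-\mathbf Y^{ji}_J)$, for $i<j$. Define $\Theta$ and the *effective intensity* $r$ by
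$$\varepsilon^2\Theta(\delta)=\operatorname{Var}A^{12}_{[0,1]},\qquad r=\varepsilon+\varepsilon^2\Theta(\delta).$$

### 3.1 Moments of the signature

**Proposition 3.1.**

(a) For small $\delta$, $C^{-1}\theta\le\Theta\le C\theta$.

(b) Fix $n$ and $J,J'\in\mathcal D_n$. Then $\operatorname{Cov}(A^{ij}_J,A^{kl}_{J'})/(\varepsilon^2\Theta)$ tends to $|J|$ if $(J,i,j)=(J',k,l)$, and to $0$ otherwise.

(c) If $\delta\le|J|\le1$ and $p\ge2$, then
$$\big\||\mathbf Y_J|\big\|_{L^p}\le C\big[(p\,\varepsilon^2\theta|J|)^{1/4}+(p\,\varepsilon)^{1/2}|J|^H\big].\tag{3.1}$$

The essential feature of (3.1) is the power $p^{1/4}$ in the first term. Hypercontractivity would give $p^{1/2}$.

### 3.2 A general large deviation principle

Let $\lambda\in[0,1]$, $h\in\mathcal H_H$ and $u=(u^{ij})_{i<j}\in L^2([0,1]:\mathbb R^{d(d-1)/2})$. Denote by $\mathbf S_\lambda(h,u)$ the solution of the Young equation
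$$d\mathbf S=\mathbf S\otimes\Big(\sqrt\lambda\sum_ie_i\,dh^i+\sqrt{1-\lambda}\sum_{i<j}[e_i,e_j]\,u^{ij}dt\Big),\qquad\mathbf S_0=1 .$$

**Theorem 3.2.** Suppose that $r\to0$ and $\varepsilon/r\to\lambda$. Then $\mathbf Y$ satisfies an LDP in $\Omega_\alpha$ with speed $1/r$ and rate function
$$\mathcal I_\lambda(\mathbf x)=\inf\big\{\tfrac12\|h\|_{\mathcal H_H}^2+\tfrac12\|u\|_{L^2}^2:\ \mathbf x=\mathbf S_\lambda(h,u)\big\}.$$

The ratio $\varepsilon/r$ always converges along a subsequence. The condition $r\to0$ is necessary for $\mathbf Y$ to converge in probability to the trivial path, because in a fixed Wiener chaos this implies convergence in $L^2$. The theorem thus covers the whole small noise regime. It gives an LDP for every continuous functional of the rough path.

### 3.3 Equations with a small effective noise

The following is our main result.

**Theorem 3.3.** Suppose that $r\to0$ and $\varepsilon/r\to\lambda$. Then the solutions of (1.3) satisfy an LDP in $C([0,1]:\mathbb R^m)$ with speed $1/r$. The rate function $I_\lambda(\varphi)$ is the infimum of $\frac12\|h\|^2_{\mathcal H_H}+\frac12\|u\|^2_{L^2}$ over all $(h,u)$ such that
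$$d\varphi=b(\varphi)dt+\sqrt\lambda\sum_i\sigma_i(\varphi)\,dh^i+\sqrt{1-\lambda}\sum_{i<j}[\sigma_i,\sigma_j](\varphi)\,u^{ij}dt,\qquad\varphi_0=x_0.\tag{3.2}$$

The choice of smoothing enters only through the number $\Theta$. For $\lambda=0$ the rate function is that of a Markov diffusion and does not depend on $H$.

**Corollary 3.4.** Suppose that $r\to0$ and that some $[\sigma_i,\sigma_j]$ does not vanish identically along the noiseless solution $\varphi^0$. Then $X$ satisfies the LDP with speed $1/\varepsilon$ and rate function (1.2) if and only if $\varepsilon\theta(\delta)\to0$.

**Remark.** Let $\varepsilon\Theta\to c\in(0,\infty)$, and let $\gamma$ be the largest Lévy area of $(h^1,h^2)$ over the unit ball of $\mathcal H_H$. By Theorem 3.2, $A^{12}_{[0,1]}$ satisfies an LDP with speed $1/\varepsilon$ and rate function
$$\inf_{a}\Big\{\frac{|a|}{2\gamma}+\frac{(x-a)^2}{2c}\Big\}=\begin{cases}x^2/(2c),&|x|\le c/(2\gamma),\\ |x|/(2\gamma)-c/(8\gamma^2),&|x|>c/(2\gamma).\end{cases}$$
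So small areas are produced entirely by the bracket control.

### 3.4 Equations with a large effective noise

We now let $r\to\infty$. This includes the case where $\varepsilon$ is fixed and the smoothing is removed.

**Assumption 3.5.** The vector fields are tangent to a compact connected manifold $M\subset\mathbb R^m$ without boundary, and $x_0\in M$.

For a probability measure $\pi$ on $M$, set
$$\mathcal L=\frac12\sum_{i<j}[\sigma_i,\sigma_j]^2,\qquad I_{DV}(\pi)=\sup_{v\in C^\infty(M),\,v>0}\ -\int\frac{\mathcal Lv}{v}\,d\pi .$$

**Theorem 3.6.** Suppose that Assumption 3.5 holds and $r\to\infty$. Fix $0\le s<t\le1$ and let $\Pi$ be the normalized occupation measure of $X$ on $[s,t]$. Then $\Pi$ satisfies the large deviation upper bound for closed sets of the weak topology, with speed $(t-s)r$ and rate function $I_{DV}$. If the Lie algebra generated by the fields $[\sigma_i,\sigma_j]$ spans every tangent space of $M$, the full LDP holds.

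The next corollary describes what happens when $\delta\to0$ before $\varepsilon\to0$. Let $M=\mathbb T^k\times F$. Suppose that the $\mathbb T^k$-components of the $\sigma_i$ are the columns of a constant matrix $\varsigma$, and that the brackets span the tangent spaces of the fibers. Let $\pi_x$ be the invariant probability of $\mathcal L$ on $\{x\}\times F$. Write $b'$ and $X'$ for the first components of $b$ and $X$, with $X'$ lifted to $\mathbb R^k$, and put $\bar b(x)=\int b'\,d\pi_x$.

**Corollary 3.7.** In this setting, for fixed $\varepsilon$, $X'$ converges uniformly in probability to the solution of $d\bar X=\bar b(\bar X)dt+\sqrt\varepsilon\,\varsigma\,dB$, $\bar X_0=x_0'$. If $\varepsilon\to0$ and $\varepsilon^3\Theta\to\infty$, then $X'$ satisfies the LDP with speed $1/\varepsilon$ and rate function (1.2), with $(b,\sigma,x_0)$ replaced by $(\bar b,\varsigma,x_0')$.

## 4. Proofs

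### 4.1 Proof of Proposition 3.1

Let $\psi_z$ be the derivative of $\chi_z^\delta$, so that $\dot B^\delta_t=\int\psi_z(t)W(dz)$. The function $\psi_z$ has integral zero and is bounded by $C/\delta$. It is supported within distance $\delta$ of the endpoints of $z$, hence in $U_z=[y-\delta,y+a+\delta]$.

Put $w(z)=\|\psi_z\|_{L^1}^2$. For every interval $K$ with $|K|\ge\delta$,
$$\int_Kw(y,a)\,dy\le C|K|\,(1\wedge a/\delta).\tag{4.1}$$
For $a\ge\delta$ this holds because $w\le C$. For $a<\delta$, use $w\le C\|\psi_z\|_{L^1}$, Fubini's theorem and $\int\chi_{(y,a)}(t)\,dy=a$.

Fix an interval $J$ of length $\tau\in[\delta,1]$, and note that $\tau^{4H}\le\theta\tau$. Write $\bar a=(a\vee\delta)\wedge\tau$. Splitting the integrals at $\delta$ and $\tau$ gives
$$\int_0^{a_1}\bar a\,(1\wedge\tfrac a\delta)\,a^{2H-2}da\le C\bar a_1^{2H},\qquad\int_0^\infty\bar a^{2H}(1\wedge\tfrac a\delta)\,a^{2H-2}da\le C\theta.\tag{4.2}$$
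Say that $z$ *covers* $t$ if $t\in[y-2\delta,y+a+2\delta]$. Let $\nu$ be the restriction of $w\,d\mu$ to the pulses active for $J$. By (4.1) and (4.2), for all $t$ and $a_1$,
$$\nu\{z\text{ covers }t,\ a\le a_1\}\le C\bar a_1^{2H}\le C\tau^{2H},\qquad\int\bar a^{2H}d\nu\le C\theta\tau.\tag{4.3}$$

Consider a product of iterated integrals of components of $Y$ over subintervals of $J$, of total order $2n\le8$. Call the endpoints of $J$ and of these subintervals *marked*. By Wick's formula, the expectation of the product is a sum over the pairings of the time variables that match equal components. Each pairing contributes $\varepsilon^n\int T\,d\mu^{\otimes n}$, where
$$T(z_1,\dots,z_n)=\int_\Gamma\prod_{i=1}^n\psi_{z_i}(t_i)\psi_{z_i}(t_i')\,dt\,dt' .$$
Here $(t_i,t_i')$ is the $i$-th pair and $\Gamma$ is a product of simplices. A configuration $(z_1,\dots,z_n)$ is *anchored* if some $z_i$ covers a marked point. If a pair joins two subintervals with disjoint interiors, then $T$ vanishes off the anchored configurations.

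**Lemma 4.1.** With $c=\lfloor n/2\rfloor$,
$$\varepsilon^n\int|T|\,d\mu^{\otimes n}\le C(\varepsilon^2\theta\tau)^c(\varepsilon\tau^{2H})^{n-2c}.$$
The integral over anchored configurations satisfies this bound with $c=\lfloor(n-1)/2\rfloor$.

**Proof.** We have $|T|\le\prod w(z_i)$, and $T=0$ unless all the pulses are active for $J$.

Suppose that $z_1$ covers no marked point and no endpoint of another $z_j$. On the support of the integrand, all variables other than $t_1,t_1'$ then lie outside $U_{z_1}$, and so do the marked points. Fix these variables. As a function of $(t_1,t_1')\in U_{z_1}^2$, the indicator of $\Gamma$ is either constant or the indicator of one ordering of $t_1,t_1'$. The integral in $(t_1,t_1')$ is thus a multiple of $(\int\psi_{z_1})^2=0$.

Hence $T\ne0$ requires a map $\kappa:\{1,\dots,n\}\to\{1,\dots,n,*\}$ without fixed points, such that $z_i$ covers an endpoint of $z_{\kappa(i)}$, or a marked point if $\kappa(i)=*$. In the anchored case we may choose $\kappa$ to take the value $*$. It suffices to bound the $\nu^{\otimes n}$-measure of this event for each $\kappa$.

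Integrate out, one at a time, an index that has no preimage among the remaining indices. By (4.3), each step costs $C\tau^{2H}$. The indices that are left form cycles of length at least $2$.

In a cycle of length $j$, distinguish cases according to which pulse is the longest. Call it $z_1$ and discard its covering constraint. Integrate out $z_{\kappa(1)},z_{\kappa^2(1)},\dots$ in this order, each at cost $C\bar a_1^{2H}$, and then integrate $z_1$. By (4.3), the cycle costs at most $C\theta\tau\cdot\tau^{2H(j-2)}$.

With $c'$ cycles the total is $C(\theta\tau)^{c'}\tau^{2H(n-2c')}$. In both cases $c'\le c$, and $\tau^{4H}\le\theta\tau$. ∎

Applying the lemma to the square of an iterated integral gives
$$\|\mathbf Y^{(k)}_J\|_{L^2}\le C(\varepsilon^2\theta|J|)^{k/4},\qquad k\le4.\tag{4.4}$$
This also holds for $|J|<\delta$, because $\dot Y_t$ is Gaussian with standard deviation at most $C\sqrt\varepsilon\,\delta^{H-1}$. Since Lemma 4.1 bounds $|T|$, these estimates remain valid when some integrators are built from only a subset of the pulses.

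**Proof of (a).** The upper bound is contained in (4.4). For the lower bound, note that $\Theta$ is the squared Hilbert–Schmidt norm of a bilinear form $\mathfrak a$ on $L^2(\mu;\mathbb R)$. Namely, $\mathfrak a(g,g')$ is the area of $((\mathcal Kg)^\delta,(\mathcal Kg')^\delta)$ on $[0,1]$.

By the spectral representation of fBm, each $f$ in the Sobolev space $W^{H+1/2,2}(\mathbb R)$ satisfies $f-f_0=\mathcal Kg$, with $g$ depending linearly and boundedly on $f$. Apply this to Fourier series multiplied by a smooth cutoff. We obtain bounded operators $R,R':\ell^2\to L^2(\mu;\mathbb R)$ such that, on $[-1,2]$,
$$\mathcal KRe_k=k^{-H-1/2}(\cos2\pi kt-1),\qquad\mathcal KR'e_k=k^{-H-1/2}\sin2\pi kt .$$
The unit circle traversed $k$ times has area $\pi k$. By (2.2) and integration by parts, smoothing changes this area by at most $Ck^2\delta$. So $|\mathfrak a(Re_k,R'e_k)|\ge k^{-2H}$ for $k\le c_0/\delta$, where $c_0>0$ is a constant. Therefore $C\Theta\ge\sum_{k\le c_0/\delta}k^{-4H}$, and this sum has order $\theta$. ∎

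**Proof of (b).** Areas with different index pairs are uncorrelated, as one sees by changing the sign of one component of $B$. For $J\ne J'$, the anchored bound with $n=2$ shows that the covariance is $O(\varepsilon^2)$.

It remains to compute the variance of $A=A^{12}$. Let $K,K'$ be adjacent intervals of total length $\tau\in[\delta,1]$. Chen's identity reads
$$A_{K\cup K'}=A_K+A_{K'}+\tfrac12(Y^1_KY^2_{K'}-Y^2_KY^1_{K'}).$$
The last term has variance $O(\varepsilon^2\tau^{4H})$, and the three cross covariances involve only anchored configurations. Hence
$$\operatorname{Var}A_{K\cup K'}=\operatorname{Var}A_K+\operatorname{Var}A_{K'}+O(\varepsilon^2\tau^{4H}).$$

Let $\ell\in\delta\mathbb N$ with $\ell\le|J|\le1$. The grid $\ell\mathbb Z$ cuts $J$ into full cells, whose areas have the same law, and at most two shorter cells. Merge neighbors in pairs until $J$ is recovered. The errors in round $j$ add up to $O(\varepsilon^2|J|(2^j\ell)^{4H-1})$. Using (4.4) for the short cells, we get
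$$\operatorname{Var}A_J=\frac{|J|}{\ell}\operatorname{Var}A_{[0,\ell]}+O\big(\varepsilon^2\theta(\ell)+\varepsilon^2\ell\,\theta(\delta)\big).\tag{4.5}$$
Choose $\ell\to0$ with $\theta(\ell)/\theta(\delta)\to0$, and compare (4.5) for $J$ and for $[0,1]$. ∎

For part (c) we also need integrals in which some factors are Cameron–Martin paths. Fix $J$ of length $\tau\in[\delta,1]$ and indices $i_1,\dots,i_k$, with $k\le4$. Define
$$\Phi(g_1,\dots,g_k)=\int_{t_1<\dots<t_k\text{ in }J}\ \prod_{l=1}^k d(\mathcal Kg_l)^{\delta,i_l}_{t_l}.$$

**Lemma 4.2.** On unit vectors, $|\Phi|\le C\tau^{kH}$. If all but two arguments are fixed unit vectors, the remaining bilinear form has Hilbert–Schmidt norm at most $C\tau^{(k-2)H}(\theta\tau)^{1/2}$.

**Proof.** The first claim follows from Young's inequality, (2.1) and (2.2).

The bilinear form in the second claim has the kernel
$$\Psi(z,z')=\iint F(t,t')\psi_z(t)\psi_{z'}(t')\,dt\,dt'.$$
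Here $F$ vanishes unless $t<t'$ both lie in $J$. In that case it is a product of iterated integrals of the fixed paths over the three pieces into which $t,t'$ cut $J$. By Young's inequality, $F$ is bounded by $N=C\tau^{(k-2)H}$, and its $2$-variation on $\mathbb R$ in either variable is at most $N$.

Since $\int\psi_z=0$, the Cauchy–Schwarz inequality gives
$$\Psi(z,z')^2\le w(z)\,\|\psi_{z'}\|_{L^1}\int|\psi_{z'}(t')|\operatorname{osc}(F(\cdot,t');U_z)^2\,dt'.$$
Fix $a$ and cut the $y$-axis into intervals of length $a\vee\delta$. As $y$ ranges over one of them, $U_z$ stays in its fivefold enlargement. The squared oscillations over these enlargements add up to at most $CN^2$. Moreover, $\Psi=0$ unless both pulses are active for $J$. Thus (4.1) yields
$$\int\Psi(z,z')^2dy\le CN^2w(z')\,\bar a\,(1\wedge a/\delta).$$
Integrate over $a\le a'$ using (4.2), and then over $z'$ using (4.3). The result is at most $CN^2\theta\tau$. The region $a'\le a$ is symmetric. ∎

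**Proof of (c).** Put $m_1=(p\varepsilon^2\theta\tau)^{1/4}$ and $m_2=(p\varepsilon)^{1/2}\tau^H$. It suffices to bound each coordinate of $\mathbf Y^{(k)}_J$ in $L^p$ by $C(m_1+m_2)^k$. Apply (2.3) to its chaos components, which have orders $k,k-2,\dots$.

By (4.4), all kernels have Hilbert–Schmidt norm at most $Cp^{-k/4}m_1^k$. Every term with $|\mathcal P|\le k/2$ is therefore at most $Cm_1^k$. Since $k\le4$, this covers all components of order less than $k$.

The kernel of order $k$ is the symmetrization of $\varepsilon^{k/2}\Phi$. The partitions that remain consist of singletons and at most one pair. By Lemma 4.2, they contribute at most $Cm_2^k$ or $Cm_2^{k-2}m_1^2$. ∎

### 4.2 Proof of Theorem 3.2

**Lemma 4.3.** Suppose that $r\to0$.

(a) $\mathbf Y$ is exponentially tight in $\Omega_\alpha$ at speed $1/r$.

(b) There is $\eta>0$ with the following property. For every $R\ge1$ there is $C_R$ such that, for all $n$,
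$$\limsup r\log\mathbb P\Big(\sum_{J\in\mathcal D_n}|\mathbf Y_J|^3>C_R2^{-\eta n}\Big)\le-R/8 .$$

**Proof.** We may assume $r\le1$. Let $n_0$ be the largest integer with $2^{-n_0}\ge\delta$. For $J\in\mathcal D_n$ with $n<n_0$, put $\xi_J=|\mathbf Y_J|$. For $J\in\mathcal D_{n_0}$, put $\xi_J=C\sqrt\varepsilon\operatorname{osc}(B;J^\delta)$. By (2.2), the constant can be chosen so that
$$|\mathbf Y_K|\le\frac{|K|}{|J|}\,\xi_J\qquad\text{for }K\subset J\in\mathcal D_{n_0}.\tag{4.6}$$
Each $\xi_J$ depends only on the pulses active for $J$. It also satisfies (3.1), by scaling and Fernique's theorem when $n=n_0$.

Denote the right side of (3.1) by $m_J(p)$, and define $\zeta_J\ge0$ by $\xi_J=e\,m_J(2\zeta_J)$. Markov's inequality gives $\mathbb P(\zeta_J>x)\le e^{-2x}$ for $x\ge1$, so $\mathbb Ee^{\zeta_J}\le4$. For $n\le n_0$ let $\zeta_J'=(\zeta_J-n)_+$ and $V_n=\sum_{J\in\mathcal D_n}\zeta'_J$. Then $\mathbb Ee^{\zeta_J'}\le1+4\cdot2^{-n}$, and (2.4) gives
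$$\mathbb Ee^{V_n/8}\le e^{1/2}.\tag{4.7}$$
We have $\varepsilon\le r$, $\varepsilon^2\theta\le Cr$ and $\varepsilon^{1/2}|J|^H\le(\varepsilon^2\theta|J|)^{1/4}$. Therefore
$$\xi_J\le C\big[(1+n)^{1/2}(2^{-n}r)^{1/4}+(2^{-n}r\zeta'_J)^{1/4}+2^{-nH}(r\zeta_J')^{1/2}\big].\tag{4.8}$$

(a) Since $\alpha'>4$, (4.8) implies
$$\sum_{J\in\mathcal D_n}\xi_J^{\alpha'}\le C\big[(1+n)^{\alpha'/2}2^{-n(\alpha'/4-1)}+(2^{-n}rV_n)^{\alpha'/4}+2^{-nH\alpha'}(rV_n)^{\alpha'/2}\big].$$
By (4.7), outside an event of probability $Ce^{-R/(8r)}$ we have $rV_n\le R(n+1)$ for all $n\le n_0$. In that case
$$\sum_{J\in\mathcal D_n}|\mathbf Y_J|^{\alpha'}\le C_R2^{-\eta n}\tag{4.9}$$
for $n\le n_0$, with a fixed $\eta\in(0,1)$. By (4.6), the same bound holds for $n>n_0$.

Up to its endpoints, every interval is a union of dyadic intervals, at most two from each generation. Hence (4.9) bounds the Hölder norm of $\mathbf Y$ of exponent $\eta/\alpha'$. By Minkowski's inequality, it also bounds the $\alpha'$-variation by $2\sum_n(C_R2^{-\eta n})^{1/\alpha'}$. The paths satisfying (4.9) thus form a relatively compact subset of $\Omega_\alpha$.

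(b) By (4.8) and Hölder's inequality,
$$\sum_{J\in\mathcal D_n}\xi_J^3\le C\big[(1+n)^{3/2}2^{n/4}r^{3/4}+2^{-n/2}(rV_n)^{3/4}+2^{-3nH}(rV_n)^{3/2}\big].$$
For fixed $n$ the first term tends to zero. Also $\mathbb P(rV_n>R)\le Ce^{-R/(8r)}$ by (4.7). ∎

The next lemma is the origin of the second control. The separation of a few large eigenvalues from the rest is familiar in the study of Gaussian quadratic forms; see [BGR].

**Lemma 4.4.** Let $r_k\to0$. Let $f_k$ be finite tuples of vectors in $E$ converging to $f$. Let $Q_k$ be finite tuples of symmetric Hilbert–Schmidt operators converging to $Q$ in operator norm, and suppose that $r_k\operatorname{Cov}(W_2(Q_k))\to\Sigma$. Then $(\sqrt{r_k}\,W_1(f_k),\,r_kW_2(Q_k))$ satisfies an LDP with speed $1/r_k$ and rate function
$$(x,x')\mapsto\inf\big\{\tfrac12\|g\|_E^2+\tfrac12|v|^2:\ x=\langle f,g\rangle,\ x'=\langle Qg,g\rangle+\Sigma^{1/2}v\big\}.$$

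**Proof.** Let $P_n$ be the projection on the first $n$ vectors of an orthonormal basis $(g_i)$. The operators $Q$ are compact, so $\|Q-P_nQP_n\|\to0$. Choose $n_k\to\infty$ with $n_kr_k\to0$, and set $\tilde Q_k=P_{n_k}^\perp Q_kP_{n_k}^\perp$. Then $\|\tilde Q_k\|\to0$. The operators $Q_k-\tilde Q_k$ are uniformly bounded and have rank at most $2n_k$. Hence $r_k\|Q_k-\tilde Q_k\|_{HS}^2\to0$, and $r_k\operatorname{Cov}(W_2(\tilde Q_k))\to\Sigma$.

For a vector $\beta$, let $l_i$ be the eigenvalues of $\beta\cdot\tilde Q_k$. They tend to zero uniformly, so
$$r_k\log\mathbb Ee^{\beta\cdot W_2(\tilde Q_k)}=r_k\sum_i\big(-\tfrac12\log(1-2l_i)-l_i\big)=(1+o(1))\,r_k\sum_il_i^2\to\tfrac12\beta\cdot\Sigma\beta .$$
By the Gärtner–Ellis theorem, $r_kW_2(\tilde Q_k)$ satisfies an LDP with rate function $I_\Sigma(x')=\inf\{\frac12|v|^2:\Sigma^{1/2}v=x'\}$.

For large $k$, this variable is independent of any fixed finite number of the $W_1(g_i)$. By the Dawson–Gärtner theorem, the pair $\big((\sqrt{r_k}W_1(g_i))_i,\ r_kW_2(\tilde Q_k)\big)$ satisfies an LDP in the product topology, with rate function $\frac12\|g\|_E^2+I_\Sigma(x')$. Here $g$ is identified with its coordinates.

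Apply to this pair the continuous maps
$$(g,x')\mapsto\big(\langle f,P_ng\rangle,\ \langle QP_ng,P_ng\rangle+x'\big),$$
which converge uniformly on level sets as $n\to\infty$. The image differs from the vector in the statement by
$$\big(\sqrt{r_k}\,W_1(f_k-P_nf),\ r_kW_2(D)+O(nr_k)\big),\qquad D=Q_k-\tilde Q_k-P_nQP_n .$$
For fixed $n$ we have $r_k\|D\|_{HS}^2\to0$ and $\limsup_k\|D\|\le\|Q-P_nQP_n\|$. By (2.3) with $p=R/r_k$, the upper limit of the $L^p$ norm of the difference is at most
$$C\big(\sqrt R\,\|f-P_nf\|+R\,\|Q-P_nQP_n\|\big).$$
For every $R$ this tends to zero as $n\to\infty$. By Markov's inequality the approximations are exponentially good, and [DZ, Theorem 4.2.23] gives the result. ∎

**Proof of Theorem 3.2.** Let $\mathcal N$ be the set of $\mathbf x\in\Omega_\alpha$ with $\sum_{J\in\mathcal D_n}|\mathbf x_J|^3\to0$. Let $p_n(\mathbf x)$ be the vector of increments and areas of $\mathbf x$ over the intervals of $\mathcal D_n$. By Chen's identity, $p_n$ is a function of $p_{n+1}$.

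*The maps $p_n$ separate the points of $\mathcal N$.* Suppose that $\mathbf x,\mathbf x'\in\mathcal N$ have the same images. Then they agree at levels $1$ and $2$. The difference of their third levels is therefore additive over adjacent intervals. On $[0,t]$, with $t$ dyadic, it is at most $C\sum_{J\in\mathcal D_n}(|\mathbf x_J|^3+|\mathbf x'_J|^3)$ for all large $n$, so it vanishes. The same argument then applies to the fourth level.

*$\mathcal I_\lambda$ is a rate function and is infinite outside $\mathcal N$.* Young's inequality gives
$$|\mathbf S_\lambda(h,u)_J|\le C\Big(\|h\|_{q;J}+\Big(\int_J|u|\,dt\Big)^{1/2}\Big).$$
So $\mathbf S_\lambda(h,u)$ is continuous with finite $2$-variation, and it belongs to $\mathcal N$. Bounded sets of controls have relatively compact images. By (2.1), weak convergence of $(h,u)$ implies convergence of $(h,\int_0^\cdot u)$ in $q'$-variation for $q'\in(q,2)$, and hence convergence of $\mathbf S_\lambda(h,u)$. The level sets of $\mathcal I_\lambda$ are thus continuous images of weakly compact balls.

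*Finite dimensional LDP.* We have $p_n(\mathbf Y)=(\sqrt\varepsilon\,W_1(f^\delta),\varepsilon W_2(Q^\delta))$, where $\langle f^\delta,g\rangle$ and $\langle Q^\delta g,g\rangle$ are the increments and areas of $(\mathcal Kg)^\delta$. By (2.1), (2.2) and interpolation, $(\mathcal Kg)^\delta\to\mathcal Kg$ in $q'$-variation on $[0,1]$, uniformly over $\|g\|_E\le1$. Hence $f^\delta$ converges in $E$ and $Q^\delta$ converges in operator norm.

Apply Lemma 4.4 to $\sqrt{\varepsilon/r}\,f^\delta$ and $(\varepsilon/r)Q^\delta$. By Proposition 3.1(b), $\Sigma$ is diagonal with entries $(1-\lambda)|J|$. The area of $\mathbf S_\lambda(h,u)$ over $J$ is $\lambda$ times that of $h$, plus $\sqrt{1-\lambda}\int_Ju\,dt$. So $p_n(\mathbf Y)$ satisfies the LDP with rate function $x\mapsto\inf\{\mathcal I_\lambda(\mathbf x):p_n(\mathbf x)=x\}$.

*Conclusion.* By Lemma 4.3(a) and [DZ, Lemma 4.1.23], every subsequence has a further subsequence along which $\mathbf Y$ satisfies an LDP with some rate function $\mathcal J$. The events in Lemma 4.3(b) are open, so $\mathcal J=\infty$ outside $\mathcal N$. Compactness of level sets and the separation property give, for $\mathbf x\in\mathcal N$,
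$$\mathcal J(\mathbf x)=\sup_n\,\inf\{\mathcal J(\mathbf x'):p_n(\mathbf x')=p_n(\mathbf x)\}.$$
The same identity holds for $\mathcal I_\lambda$. By the contraction principle and uniqueness of rate functions, the two right sides agree. Thus $\mathcal J=\mathcal I_\lambda$ for every such subsequence, which proves the theorem. ∎

### 4.3 Proofs of Theorem 3.3 and Corollary 3.4

**Proof of Theorem 3.3.** By Theorem 3.2 and the contraction principle, it suffices to identify the rough solution driven by $\mathbf S=\mathbf S_\lambda(h,u)$. This is the known effect of perturbing the area; compare [FO].

Since $\mathbf S$ has finite $2$-variation, the rough solution is characterized by Davie's expansion
$$\varphi_J=b(\varphi_s)|J|+\sum_i\sigma_i(\varphi_s)\mathbf S^i_J+\sum_{i,j}(\sigma_i\cdot\nabla\sigma_j)(\varphi_s)\mathbf S^{ij}_J+O(\omega(J)^{1+\eta}),\qquad J=[s,t],$$
for some control function $\omega$ and some $\eta>0$. The double sum equals
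$$\sqrt{1-\lambda}\sum_{i<j}[\sigma_i,\sigma_j](\varphi_s)\int_Ju^{ij}dt+O(\|h\|^2_{q;J}).$$
As $q<2$, the Young solution of (3.2) has this expansion. ∎

**Proof of Corollary 3.4.** If $\varepsilon\theta\to0$, then $\lambda=1$ and Theorem 3.3 applies. Otherwise, pass to a subsequence with $\lambda<1$, and suppose that the LDP with (1.2) holds.

Let $(h,u)\mapsto L_1h+L_2u$ be the derivative at zero of $e\cdot\varphi_1$, where $e\in\mathbb R^m$ and $\varphi$ solves (3.2) with both square roots replaced by $1$. The linearized flow along $\varphi^0$ is invertible. By the hypothesis on the brackets, we can therefore choose $e$ so that $L_2\ne0$.

If $\lambda=0$, there is then a path $\varphi\ne\varphi^0$ with $I_0(\varphi)<\infty$. Each of its neighborhoods has probability at least $e^{-C/r}=e^{-o(1/\varepsilon)}$. This forces $I_1(\varphi)=0$, which is false.

If $\lambda>0$, uniqueness of rate functions gives $I_1=\lambda I_\lambda$. Maximize $e\cdot(\varphi_1-\varphi^0_1)$ over the level set at height $a^2/2$ of each side, divide by $a$, and let $a\to0$. We obtain $\|L_1\|^2=\|L_1\|^2+\frac{1-\lambda}{\lambda}\|L_2\|^2$, which is also false. ∎

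### 4.4 Proofs of Theorem 3.6 and Corollary 3.7

Let $\beta=\sum_{i<j}\beta^{ij}[e_i,e_j]$, with independent standard Brownian motions $\beta^{ij}$. Let $\mathbb B_J$ be the second iterated Stratonovich integral of $\beta$ over $J$, and put $\mathbf Z_J=1+\beta_J+\mathbb B_J\in G$.

The Euler scheme of step $4$ for $\mathbf Z$ along the $\sigma_i$ coincides with the Euler scheme of step $2$ for $(\beta^{ij})$ along the brackets. Hence the rough solution driven by $\mathbf Z$, without drift, is the diffusion $Z$ with generator $\mathcal L$.

For mollifiers, the first assertion of the next lemma is due to Hairer [H]. We include a proof that covers Assumption 2.1.

**Lemma 4.5.** Suppose that $\varepsilon^2\Theta\to1$. Then $\mathbf Y\to\mathbf Z$ in law in $\Omega_\alpha$. If $\mathbf Y^\circ$ is built only from the pulses that cover neither $0$ nor $1$, then the distance between $\mathbf Y$ and $\mathbf Y^\circ$ tends to zero in probability.

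**Proof.** Note that $\varepsilon\to0$. By (4.4), hypercontractivity and Kolmogorov's criterion, both families are tight, and their coordinates have bounded moments of all orders. The second moment of a coordinate of $\mathbf Y_J-\mathbf Y_J^\circ$ involves only anchored configurations. It is $O(\varepsilon)$ by Lemma 4.1 with $\tau=1$. Together with tightness, this proves the second assertion.

Let $\mathbf x$ be a limit in law of $\mathbf Y$. By Lemma 4.1 with $n=1$ and $n=3$, its first and third levels vanish. The kernels of the areas have operator norm $O(\varepsilon)$ by Lemma 4.2, so the areas are asymptotically jointly Gaussian. By Proposition 3.1(b), $\mathbf x^{(2)}$ is a Brownian motion $\beta$ as above.

By Chen's identity, $f_J=\mathbf x^{(4)}_J-\mathbb B_J$ is additive in $J$. The variables $\mathbf x^{(4)}_J$, $J\in\mathcal D_n$, have variances $O(4^{-n})$ by (4.4), and they are uncorrelated by the anchored bound. The $\mathbb B_J$ have the same two properties. Letting $n\to\infty$ shows that $f$ is deterministic. Thus
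$$f_J=\mathbb E\big[\mathbf x_J^{(4)}-\tfrac12\beta_J\otimes\beta_J\big]=\mathbb E(\log\mathbf x_J)^{(4)} .$$
This is a Lie element of degree $4$, so it changes sign when words are reversed. It is also invariant under $O(d)$. Hence it is a combination of the three pairing tensors, each of which is fixed by reversal. Therefore $f=0$. ∎

**Proof of Theorem 3.6.** Since $\delta r\le C\delta\theta\to0$, we can choose $\ell\in\delta\mathbb N$ with $\ell r\to1$. Then $\delta/\ell\to0$ and $\theta(\ell)/\theta(\delta)\to0$. When $H=\frac14$, the second limit uses $r\le C\log(e/\delta)$.

Rescale each block $J_k=[k\ell,(k+1)\ell]$ to $[0,1]$. The drift becomes $\ell b$, and the noise has parameters $(\varepsilon',\delta')=(\varepsilon\ell^{2H},\delta/\ell)$. By (4.5),
$$\varepsilon'^2\Theta(\delta')=\operatorname{Var}A^{12}_{[0,\ell]}=(1+o(1))\,\ell\varepsilon^2\Theta\to1 .$$
So Lemma 4.5 applies to each block.

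Let $\mathcal C$ be the $\sigma$-field generated by $W$ on the pulses that cover a point of $\ell\mathbb Z$. Every other pulse is active for exactly one block. The noises on the blocks are therefore independent given $\mathcal C$. A pulse that is active for $J_k$ and covers a grid point must cover an endpoint of $J_k$. Hence the path $\mathbf Y^\circ$ of each block is independent of $\mathcal C$.

Suppose that $f,v\in C(M)$, with $v>0$, and $\Lambda\in\mathbb R$ satisfy
$$\mathbb E_x\Big[e^{\int_0^1f(Z_a)da}\,v(Z_1)\Big]=e^\Lambda v(x),\qquad x\in M.\tag{4.10}$$
We claim that
$$\frac1{(t-s)r}\log\mathbb E\exp\Big((t-s)r\int f\,d\Pi\Big)\to\Lambda.\tag{4.11}$$
Let $X^{k,x}$ solve (1.3) starting from $x$ at time $k\ell$. Define
$$D_k=\sup_{x\in M}\Big|\log\mathbb E\Big[e^{\ell^{-1}\int_{J_k}f(X^{k,x}_a)da}\,v(X^{k,x}_{(k+1)\ell})\,\Big|\,\mathcal C\Big]-\Lambda-\log v(x)\Big| .$$
The $D_k$ have the same law and are bounded by a constant. Each depends only on the pulses active for its block.

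As an element of $C(M)$, the expression inside the conditional expectation is a bounded continuous function of $\ell$ and of the rescaled rough path. By Lemma 4.5, replacing these by $0$ and $\mathbf Y^\circ$ produces an error that tends to zero in $L^1$. After this replacement the conditioning can be dropped, and the expectation converges uniformly in $x$ to (4.10). Thus $D_0\to0$ in probability.

Let $N$ be the number of blocks contained in $[s,t]$, so that $N\sim(t-s)r$. Integrating out these blocks from last to first gives
$$\Big|\log\mathbb E\Big[e^{(t-s)r\int f\,d\Pi}\,\Big|\,\mathcal C\Big]-N\Lambda\Big|\le\sum_kD_k+o(N),$$
with a deterministic error term. By Jensen's inequality and (2.4),
$$\mathbb Ee^{-\sum D_k}\ge e^{-N\mathbb ED_0},\qquad\mathbb Ee^{\sum D_k}\le(\mathbb Ee^{8D_0})^{N/8}.$$
Both right sides are $e^{o(N)}$, which proves (4.11).

For smooth $v>0$, (4.10) holds with $f=-\mathcal Lv/v$ and $\Lambda=0$. Chebyshev's inequality and compactness of the space of probability measures on $M$ now give the upper bound.

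Under the Hörmander condition, $Z$ has a smooth, strictly positive transition density. For every $f\in C(M)$, the operator on the left of (4.10) is then compact and strongly positive on $C(M)$. By the Krein–Rutman theorem, it has a simple isolated principal eigenvalue $e^{\Lambda(f)}$ with a positive eigenfunction. By perturbation theory, $\Lambda$ is Gateaux differentiable. So (4.11) and [DZ, Corollary 4.6.14] give the LDP, with the Legendre transform of $\Lambda$ as rate function. The occupation measures of $Z$ have the same limit $\Lambda$, so this transform equals $I_{DV}$ by [DV]. ∎

**Proof of Corollary 3.7.** The operator $\mathcal L$ acts along the fibers and is elliptic on each of them. Hence $\bar b$ is smooth, and $b'-\bar b=\mathcal Lf$ for a smooth $f$ on $M$. If $I_{DV}(\pi)=0$, then taking $v$ close to $1$ shows that $\int\mathcal Lf\,d\pi=0$.

Apply Theorem 3.6 on $[0,t]$ for finitely many $t$, and use the boundedness of $b'-\bar b$ between these times. For every $\eta>0$ we obtain $c>0$ such that, eventually,
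$$\mathbb P\Big(\sup_{t\le1}\Big|\int_0^t\big(b'(X_s)-\bar b(X_s')\big)ds\Big|>\eta\Big)\le e^{-cr}.$$
Outside this event, Gronwall's lemma gives
$$\|X'-\bar X\|_\infty\le C\big(\eta+\sqrt\varepsilon\,\|B^\delta-B\|_\infty\big).$$
This proves the first assertion.

If $\varepsilon\to0$ and $\varepsilon^3\Theta\to\infty$, then $\varepsilon r\to\infty$. By (2.2) and Fernique's theorem, $\sqrt\varepsilon\|B^\delta-B\|_\infty$ is superexponentially small at speed $1/\varepsilon$. Thus $X'$ and $\bar X$ are exponentially equivalent. Finally, $\bar X$ is a continuous function of $\sqrt\varepsilon B$ in the uniform topology, so Schilder's theorem for Gaussian measures gives its LDP. ∎
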